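\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mc}{\mathcal}
\newcommand{\Kb}{\bar K}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SD}{ShafDim}
\DeclareMathOperator{\dv}{div}

\title[Good reduction with marked points]{Good reduction of rational maps with marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

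\begin{document}

\begin{abstract}
The Shafarevich discrepancy of a portrait is the codimension, in the moduli space of degree $d$ rational maps, of the closure of the maps that realize the portrait with good reduction outside a fixed finite set of primes. Silverman asked how it behaves as $d \to \infty$. We show that it is bounded for every portrait: with $n \geq 3$ arrows, it eventually lies between $n-3$ and $2n-5$. We find its exact value for an infinite class of portraits and, assuming the Lang--Vojta conjecture, for all portraits with three arrows. We also show that good reduction is Zariski dense among quadratic and cubic endomorphisms of $\PP^2$ and quadratic endomorphisms of $\PP^3$. The proofs sweep out large subvarieties of the parameter space by unit groups attached to non-reduced fibers.
\end{abstract}

\maketitle

\section{Introduction} \label{sect_intro}

In this paper, we measure how many rational maps of large degree have good reduction together with a prescribed pattern of marked points.

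\begin{defn}
A \emph{portrait} $\mc P$ consists of finite sets $\mc Y \subseteq \mc X$ and a map $\Phi \colon \mc Y \to \mc X$ such that $\mc X = \mc Y \cup \Phi(\mc Y)$. We view it as a directed graph with $n = \#\mc Y$ \emph{arrows} $v \to \Phi(v)$, and call $\Phi(v)$ the \emph{head} of the arrow.
\end{defn}

Portraits play the role of level structures in arithmetic dynamics \cite{DS}. There are infinitely many conjugacy classes of degree $d$ maps with everywhere good reduction, as monic polynomials show. Silverman proved that finiteness is restored by marking a portrait with at least $2d+1$ arrows \cite{Sil18}. We study the opposite regime, in which the portrait is fixed and $d$ grows.

Let $K$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $R$ be the ring of $S$-integers. A $K$-endomorphism of $\PP^N$ has \emph{good reduction outside $S$} if it extends to an endomorphism of $\PP^N_R$. A finite Galois-stable subset of $\PP^1(\Kb)$ has \emph{good reduction outside $S$} if its points remain distinct modulo every prime not above $S$. A \emph{good model} of $\mc P$ over $(K,S)$ is a $K$-morphism $f \colon \PP^1 \to \PP^1$ together with an injection $\iota \colon \mc X \to \PP^1(\Kb)$, such that $f \circ \iota = \iota \circ \Phi$ on $\mc Y$ and both $f$ and $\iota(\mc X)$ have good reduction outside $S$.

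Let $\mc M_d^N$ be the moduli space of endomorphisms of $\PP^N$ of degree $d \geq 2$. Following \cite{Sil18}, the \emph{Shafarevich dimension} $\SD^1_d[\mc P]$ is the largest dimension, over all $(K,S)$, of the Zariski closure in $\mc M_d^1$ of the degree $d$ good models of $\mc P$. The \emph{Shafarevich discrepancy} is
\[
\Delta_d(\mc P) = 2d - 2 - \SD^1_d[\mc P].
\]
Silverman asked for the limiting behavior of $\Delta_d(\mc P)$ as $d \to \infty$ \cite[Section 1]{Sil18}. Even for the empty portrait, the best upper bound we know of in the literature is $\Delta_d(\emptyset) \leq d-2$; see \cite[Proposition 12]{Sil18} and \cite[Section 12]{Trends}.

Our main theorem says that the discrepancy does not grow with $d$. The bound depends on how well $\mc P$ can be imitated by a map of small degree.

\begin{defn} \label{def_cost}
An \emph{approximate model} of $\mc P$ is a pair $(\phi, \iota)$, where $\phi \colon \PP^1 \to \PP^1$ is a morphism over $\bar\Q$ of some degree $e \geq 0$ and $\iota \colon \mc X \to \PP^1(\bar\Q)$ is an injection. It \emph{misses} the arrow at $v \in \mc Y$ if $\phi(\iota(v)) \neq \iota(\Phi(v))$. If it misses $m$ arrows, its \emph{cost} is
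\[
\max\{0,\; m + 2e - 1\}.
\]
We write $c(\mc P)$ for the least cost of an approximate model of $\mc P$.
\end{defn}

A constant map can be chosen to match any one arrow, so $c(\mc P) \leq \max\{0, n-2\}$.

\begin{thm} \label{thm_main}
Let $\mc P$ be a portrait with $n$ arrows, and let $d \geq \max\{2, 6n\}$. Then
\begin{equation} \label{eq_main}
\max\{0, n-3\} \;\leq\; \Delta_d(\mc P) \;\leq\; \max\{0, n-3\} + c(\mc P).
\end{equation}
In particular, $\Delta_d(\mc P) = 0$ if $n \leq 2$, and $n - 3 \leq \Delta_d(\mc P) \leq 2n-5$ if $n \geq 3$.
\end{thm}

The lower bound is a direct consequence of a finiteness lemma in \cite{Sil18}. The content of the theorem is the upper bound.

\begin{example} \label{ex_empty}
For the empty portrait, Theorem \ref{thm_main} says that maps with good reduction outside a suitable $S$ are Zariski dense in $\mc M^1_d$. Petsche and Stout proved this for $d = 2$ and asked about general $d$ \cite{PS}. This case needs only Dirichlet's unit theorem; see Section \ref{sect_first}.
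\end{example}

\begin{example} \label{ex_star}
Suppose that $n \geq 3$ and that all but at most one of the arrows have the same head. A constant map has cost $0$, so $\Delta_d(\mc P) = n-3$ for all $d \geq 6n$.
\end{example}

\begin{example}
Suppose that $n \geq 3$ and that $\mc P$ is realized by some map of degree $e \geq 1$ over $\bar\Q$. Then $c(\mc P) \leq 2e-1$, however many arrows there are. For instance, an $n$-cycle, a path with $n$ arrows, and a set of $n$ fixed points are each realized by a M\"obius transformation. For these portraits, $\Delta_d(\mc P) \in \{n-3, n-2\}$ for all $d \geq 6n$.
\end{example}

We do not determine the exact value of $\Delta_d(\mc P)$ for every portrait, and we do not prove that it is eventually constant. The first case in which the two sides of \eqref{eq_main} differ shows what stands in the way. There, the question is whether integral points are dense on a variety of log general type.

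\begin{thm} \label{thm_three}
For every $d \geq 2$, the variety of degree $d$ rational maps sending three given distinct points to three given distinct points is of log general type. Consequently, if the Lang--Vojta conjecture holds and $\mc P$ has exactly three arrows, with distinct heads, then $\Delta_d(\mc P) = 1$ for all $d \geq 18$.
\end{thm}

The other portraits with three arrows are covered by Example \ref{ex_star}. Theorem \ref{thm_three} is the only place in the paper where a conjecture is assumed.

Silverman also poses his question for \emph{weighted} portraits, in which each $v \in \mc Y$ carries a ramification index $\epsilon(v) \geq 1$. He considers three notions of good reduction for these. Boundedness holds for all three.

\begin{thm} \label{thm_weighted}
Let $\mc P$ be a nonempty weighted portrait, let $t = \sum_{v \in \mc Y} (\epsilon(v) + 1)$, and let $d \geq 5t$. Consider the degree $d$ good models $(f, \iota)$ for which $f$, and the reduction of $f$ at every prime outside $S$, have ramification index exactly $\epsilon(v)$ at $\iota(v)$ for all $v \in \mc Y$. For suitable $(K,S)$, their closure has codimension at most $2t-1$ in $\mc M^1_d$.
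\end{thm}

The same method applies to unmarked endomorphisms in higher dimension. Define $\SD^N_d$ as above, using all degree $d$ endomorphisms of $\PP^N$ with good reduction outside $S$ \cite[Section 12]{Trends}.

\begin{thm} \label{thm_higher}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] If $(N,d)$ is $(2,2)$, $(2,3)$, or $(3,2)$, then $\SD_d^N = \dim \mc M_d^N$.
\item[\textup{(b)}] If $d \geq 4$, then $\dim \mc M^2_d - \SD^2_d \leq \binom{d-1}{2} - 2$.
\end{itemize}
In both parts, one may take $R = \Z[i, 1/2]$.
\end{thm}

The pairs in (a) are exactly those with $N, d \geq 2$ and $d^N \leq \binom{N+d}{N}$. This inequality says that the degree of the resultant is at most the number of its variables.

\begin{question}
The following problems remain.
\begin{enumerate}
\item Is the upper bound in \eqref{eq_main} an equality for all large $d$?
\item Does the Lang--Vojta conjecture imply that $\SD_d^N < \dim \mc M_d^N$ whenever $d^N > \binom{N+d}{N}$?
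\item Is Theorem \ref{thm_higher}(b) sharp?
\end{enumerate}
\end{question}

\subsection{Sketch of the proof of Theorem \ref{thm_main}}
Write a map as a pair $f = (F,G)$ of binary forms, and let $\phi = (P,Q)$ be an approximate model. A common zero of $F$ and $G$ is a zero of $H = FQ - GP$. At the zeros of $H$ we have $f = \lambda\phi$ for a scalar function $\lambda$, and $f$ has good reduction when $\lambda$ is a unit. So we fix $H$ and try to vary $\lambda$ through a unit group.

The difficulty is that $H$ has too many zeros. Once the portrait is imposed, the values of $\lambda$ satisfy linear relations, and a linear relation among units is a severe constraint. The expected number of relations is the cost $c$ of $\phi$. We remove them by giving $H$ exactly $c$ double roots. Being a unit can be tested modulo nilpotents, so each double root deletes one condition on $\lambda$ and costs only one dimension. The resulting family has codimension $c$ among the maps that realize the portrait at the given points, whatever the value of $d$.

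\subsection{Motivation from dynamical Shafarevich theorems}
Finiteness theorems for maps with good reduction always constrain some auxiliary set of points. Szpiro--Tucker and Szpiro--West use critical points and critical values \cite{ST, SW}. Silverman uses large portraits \cite{Sil18}, and Juul--Krieger--Looper--Mavraki prove a theorem of that kind on $\PP^N$ \cite{JKLM}. Petsche and Stout proposed Zariski density as a way to measure the failure of finiteness \cite{PS}, and Silverman computed the Shafarevich dimensions of the small preperiodic portraits in degree $2$ \cite{Sil18}. Theorem \ref{thm_main} shows that, in large degree, a portrait lowers the Shafarevich dimension by between one and two per arrow, up to an additive constant.

\subsection{Motivation from integral points}
Good reduction is the Diophantine condition $\Res(F,G) \in R^*$. Evertse and Gy\H{o}ry proved finiteness results for this equation when $FG$ is squarefree and splits over a fixed field \cite{EG}, so large families of solutions should involve varying fields. For a fixed monic $G$, it is classical that the solutions $F$ correspond to units of $R[x]/(G)$. Producing dense sets of integral points from a fibration in tori is also a known strategy; see Hassett--Tschinkel \cite{HT}. What we add is the use of approximate models and non-reduced divisors to create such fibrations where the obvious ones have no tori as fibers.

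\subsection{Outline}
Section \ref{sect_prelim} collects notation and the results that we quote. In Section \ref{sect_units}, we construct good maps with prescribed jets. Section \ref{sect_proof} contains the proofs of Theorems \ref{thm_main}, \ref{thm_weighted}, and \ref{thm_three}. In Section \ref{sect_higher}, we prove Theorem \ref{thm_higher}.

\section{Preliminaries} \label{sect_prelim}

Zariski closures and dimensions are taken over $\Kb$. We call $(K,S)$ \emph{admissible} if $K$ has a complex place and $\#S \geq 2$. Then $R^*$ is infinite. An example is given by $R = \Z[i,1/2]$.

A tuple of $N+1$ forms of degree $d$ in $N+1$ variables is \emph{good} if it has coefficients in $R$ and has no common projective zero modulo any prime of $R$. Equivalently, its resultant is in $R^*$. A good tuple defines a map with good reduction outside $S$. The space $\mc M_d^N$ is a geometric quotient of the space of degree $d$ endomorphisms by $\PGL_{N+1}$, and the stabilizers are finite \cite{Sil98, Levy, PST}.

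We use the following standard consequence of the Hermite--Minkowski theorem and the $S$-unit theorem. A proof is given in \cite[Section 3]{Sil18}.

\begin{lemma} \label{lem_finite}
Fix $K$, $S$, and $r \geq 3$. Up to $\PGL_2(R)$, there are only finitely many Galois-stable sets of $r$ points in $\PP^1(\Kb)$ with good reduction outside $S$.
\end{lemma}

Let $V_j$ be the space of forms of degree $j$ in $x,y$ over $\Kb$, and let $V_j(R)$ be the set of those with coefficients in $R$. For pairs of forms, we write
\[
(F,G) \wedge (P,Q) = FQ - GP.
\]
Two elementary facts are used repeatedly. In both, $j \geq 0$.
\begin{itemize}
\item[(B1)] Let $\phi$ be a pair of forms of degree $e$ with no common zero. If $j \geq e-1$, the map $V_j^2 \to V_{j+e}$ given by $f \mapsto f \wedge \phi$ is onto, with kernel $V_{j-e}\phi$.
\item[(B2)] Let $\pi$ and $U$ be coprime forms, and let $j \geq \deg \pi - 1$. For each form $H$ of degree $j + \deg U$, there is $B \in V_j$ such that $\pi$ divides $H - BU$.
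\end{itemize}

The rest of this section is needed only for Theorem \ref{thm_three}. We abbreviate ``log canonical'' to ``lc''.
\begin{itemize}
\item[(L1)] In an algebraic family of nonzero polynomials, the log canonical threshold at the origin is lower semicontinuous \cite[Section 9.5]{Laz}.
\item[(L2)] Let $H$ be a smooth prime divisor in a smooth variety $X$, and let $D$ be an effective divisor whose support does not contain $H$. Then $(X, H+D)$ is lc near $H$ if and only if $(H, D|_H)$ is lc. This is inversion of adjunction \cite{Kaw}.
\end{itemize}
By the \emph{Lang--Vojta conjecture}, we mean the statement that the $S$-integral points on a model of a positive-dimensional smooth variety of log general type are never Zariski dense \cite{Voj}.

\section{Units and interpolation} \label{sect_units}

In this section, we construct families of good pairs. The main result is Proposition \ref{prop_dense}. We begin with the one arithmetic input. An \emph{order} is a reduced, commutative, torsion-free $R$-algebra that is finitely generated as an $R$-module.

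\begin{lemma} \label{lem_units}
Let $(K,S)$ be admissible, let $\mc B$ be an order, and let $\lambda \colon R^a \to \mc B$ be an affine-linear map. Suppose that $1 \in \lambda(R^a)$ and that $\lambda \otimes K$ is onto. Then $\lambda^{-1}(\mc B^*)$ is Zariski dense in $\A^a$.
\end{lemma}

\begin{proof}
Write $\mc B \otimes K = \prod_j L_j$ as a product of fields, and let $\tilde{\mc B}$ be the integral closure of $R$ in it. The image of $\lambda$ is $1 + \Gamma$, where $\Gamma$ is a submodule of full rank. Choose an integer $m \geq 1$ with $m \tilde{\mc B} \subseteq \Gamma$. Let $U$ be the group of units of $\tilde{\mc B}$ that are congruent to $1$ modulo $m$. It has finite index in $\tilde{\mc B}^*$, and it is contained in $\lambda(R^a)$. Being a group, it is therefore contained in $\mc B^*$.

Embed $\Kb$ in $\C$ so as to induce a complex place $v$ of $K$. The $K$-algebra maps $\sigma_1, \ldots, \sigma_r \colon \mc B \otimes K \to \Kb$ identify $\mc B \otimes \Kb$ with $\A^r$. We claim that $U$ is dense in $\A^r$. If not, its closure is a proper algebraic subgroup of $\Gm^r$. So there are integers $a_i$, not all zero, such that
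\begin{equation} \label{eq_log}
\sum_{i=1}^r a_i \log |\sigma_i(u)| = 0 \qquad \text{for all } u \in U.
\end{equation}
Since $v$ is complex, the $\sigma_i$ are in bijection with the places above $v$ of the fields $L_j$. By Dirichlet's theorem, the logarithmic vectors of the $S$-units of $L_j$, indexed by all places above $S$, span the hyperplane given by the product formula. Since $S \neq \{v\}$, this hyperplane projects onto the coordinates above $v$. Hence the vectors $(\log|\sigma_i(u)|)_i$, for $u \in U$, span $\mathbb R^r$. This contradicts \eqref{eq_log} and proves the claim.

For each $u \in U$, the set $\lambda^{-1}(u)$ is a coset of the kernel of the linear part of $\lambda$. So it is dense in the fiber over $u$ of the surjective affine-linear map $\A^a \to \A^r$. The lemma follows.
\end{proof}

\subsection{First application: unmarked maps} \label{sect_first}

With no marked points, Lemma \ref{lem_units} applies at once. This case is the template for Proposition \ref{prop_dense}, and we use it again in Section \ref{sect_higher}.

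\begin{cor} \label{cor_binary}
Let $(K,S)$ be admissible and let $d \geq 1$. Good pairs are Zariski dense in $V_d^2$.
\end{cor}

\begin{proof}
The squarefree forms $G \in V_d(R)$ with $G(1,0) \in R^*$ are dense in $V_d$. For such $G$, the ring $\mc B = R[x]/(G(x,1))$ is an order, and the map $V_d(R) \to \mc B$ given by $F \mapsto F(x,1)$ is onto. If $F$ maps to a unit, then $(F,G)$ is good. By Lemma \ref{lem_units}, these $F$ are dense in $V_d$.
\end{proof}

\subsection{Good maps with prescribed jets}

\begin{defn} \label{def_datum}
An \emph{interpolation datum} over $K$ consists of the following objects, all defined over $K$:
\begin{itemize}
\item products of linear forms $\pi_0$ and $\pi_1$, of degrees $t_0 \geq 0$ and $t_1 \geq 0$;
\item a pair $u$ of forms of equal degree, with no common zero among the zeros of $\pi_0\pi_1$;
\item a pair $\phi$ of forms of degree $e \geq 0$ with no common zero, such that $\pi_0$ divides $\phi \wedge u$ and $\pi_1$ has no zero in common with $\phi \wedge u$.
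\end{itemize}
We put $\pi = \pi_0\pi_1$, $t = t_0 + t_1$, and $c = \max\{0, t_1 + 2e - 1\}$.
\end{defn}

Note that $\pi_0$ and $\pi_1$ are coprime. We think of $u$ as prescribing jets along $\{\pi = 0\}$. The map $\phi$ has the right jets along $\{\pi_0 = 0\}$ and the wrong values along $\{\pi_1 = 0\}$.

For the rest of this section, fix an interpolation datum and a degree
\begin{equation} \label{eq_degree}
d \geq \max\{2,\; 3t + 2c + e\}.
\end{equation}
Put $s = d + e - t_0 - 2c$ and $a = d - e - t_1$, so that $s \geq 2t$ and $a \geq 0$. Define
\begin{align*}
\Lambda &= \{ f \in V_d^2 : \pi \text{ divides } f \wedge u \}, \\
\Sigma &= \{ f \in \Lambda : f \wedge \phi = \pi_0 D^2 E \text{ for some } D \in V_c,\ E \in V_s \}.
\end{align*}

\begin{lemma} \label{lem_param}
There is a linear map $\sigma \colon V_{d+e-t_0} \to \Lambda$, defined over $K$, such that $\sigma(H) \wedge \phi = \pi_0 H$ for all $H$. The set $\Sigma$ is the image of
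\begin{equation} \label{eq_param}
V_c \times V_s \times V_a \to V_d^2, \qquad (D,E,A) \mapsto \sigma(D^2E) + \pi_1 A \phi.
\end{equation}
It is irreducible of dimension $2d + 2 - t - c$.
\end{lemma}

\begin{proof}
On the scheme $\{\pi_0 = 0\}$, the pairs $u$ and $\phi$ are nowhere zero and proportional. So $\pi_0$ divides $f \wedge u$ if and only if it divides $f \wedge \phi$. Hence $f \mapsto (f \wedge \phi)/\pi_0$ is a linear map $\Lambda \to V_{d+e-t_0}$, defined over $K$.

Given $H \in V_{d+e-t_0}$, use (B1) to find $f_0 \in V_d^2$ with $f_0 \wedge \phi = \pi_0 H$. The other solutions are the pairs $f_0 + B\phi$ with $B \in V_{d-e}$. Such a pair is in $\Lambda$ exactly when $\pi_1$ divides $f_0 \wedge u + B\,(\phi \wedge u)$. By (B2), this holds for some $B$, and $B$ is unique modulo $\pi_1$. So our linear map is onto, with kernel $\pi_1 V_a \phi$. Let $\sigma$ be a section over $K$. This gives \eqref{eq_param}.

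A nonzero form has only finitely many factors up to scale, so the set of products $D^2E$ has dimension $c+s+1$. Therefore $\dim \Sigma = (c+s+1) + (a+1) = 2d+2-t-c$.
\end{proof}

\begin{prop} \label{prop_dense}
Suppose that $K$ has a complex place. For every sufficiently large $S$, the good pairs in $\Sigma$ are Zariski dense in $\Sigma$.
\end{prop}

\begin{proof}
Let $\mc Z \subset \PP^1(K)$ be the set of zeros of $\pi_1$ if $t_1 > 0$. If $t_1 = 0$, let $\mc Z$ consist of one point that is not a zero of $\pi_0$. In either case,
\[
\#\mc Z \leq c+1 \qquad \text{and} \qquad \#\mc Z \leq s+1.
\]
A linear change of the variables $x,y$ over $K$ preserves goodness once $S$ is large, so we may assume that $[1:0] \in \mc Z$. Represent each point of $\mc Z$ by a vector $z = (z_1,z_2) \in K^2$, using $(1,0)$ for $[1:0]$. Evaluation at these vectors gives linearly independent functionals on $V_c$, and likewise on $V_s$.

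Take $S$ so large that $(K,S)$ is admissible and the following hold.
\begin{enumerate}
\item The map $\sigma$ and the vectors $z$ are defined over $R$. So is $\phi$, and it has no common zero modulo any prime.
\item The form $\pi_1$ is a unit times a product of forms $z_2x - z_1y$ with $z \in \mc Z$.
\item The form $\pi_0$ is a unit times a product of powers of pairwise non-proportional linear forms over $R$, each of which takes unit values at all $z \in \mc Z$.
\item The evaluation functionals are part of a basis of the dual of $V_c(R)$, and likewise for $V_s(R)$.
\end{enumerate}
Let $\rho$ be the product of the linear forms in (3), each taken once.

Consider the pairs $(D,E) \in V_c(R) \times V_s(R)$ such that $D(z), E(z) \in R^*$ for all $z \in \mc Z$ and the form
\[
h = \rho D E
\]
is squarefree. By (4), and since $R^*$ is infinite, these pairs are dense in $V_c \times V_s$. Fix one, and let $f_0 = \sigma(D^2E)$. By Lemma \ref{lem_param}, it suffices to show that $f_0 + \pi_1 A \phi$ is good for a dense set of $A \in V_a$.

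Since $h(1,0) \in R^*$, the ring $\mc B = R[x]/(h(x,1))$ is an order, free of rank $\deg h$. We map forms to $\mc B$ by setting $y = 1$. Because $c \geq t_1 + 2e - 1$, we have
\[
\deg h \leq t_0 + c + s = d + e - c \leq a + 1.
\]
So $V_a(R) \to \mc B$ is onto. Since $h(z) \in R^*$ for all $z \in \mc Z$, the forms $\pi_1$ and $h$ have no common zero modulo any prime. So $\pi_1$ is a unit in $\mc B$.

By (1), the image of $\phi$ in $\mc B^2$ is unimodular. Also $f_0 \wedge \phi = \pi_0D^2E$ vanishes in $\mc B$. It follows that $f_0 = \lambda_0 \phi$ in $\mc B^2$ for some $\lambda_0 \in \mc B$. Thus, in $\mc B^2$,
\[
f_0 + \pi_1 A \phi = \lambda(A)\, \phi, \qquad \text{where } \lambda(A) = \lambda_0 + \pi_1 A.
\]
The affine-linear map $\lambda \colon V_a(R) \to \mc B$ is onto. By Lemma \ref{lem_units}, the forms $A$ with $\lambda(A) \in \mc B^*$ are dense in $V_a$.

For such $A$, suppose that $f = f_0 + \pi_1A\phi$ has a common zero modulo some prime. That point is a zero of $f \wedge \phi = \pi_0D^2E$, and hence of $h$. It is not $[1:0]$, so it is given by a homomorphism from $\mc B$ to a field. But no such homomorphism kills the unimodular vector $\lambda(A)\phi$. So $f$ is good.
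\end{proof}

To pass from $\Sigma$ to the moduli space, we need to know that the double roots do not constrain the derivatives at the marked points.

\begin{lemma} \label{lem_jets}
Every $f_1 \in \Lambda$ is congruent modulo $\pi^2$ to an element of $\Sigma$.
\end{lemma}

\begin{proof}
Write $f_1 \wedge \phi = \pi_0 H$, and choose $D \in V_c$ coprime to $\pi$. Since $s \geq 2t$, (B2) gives $E \in V_s$ such that $\pi^2$ divides $D^2E - H$. Since $d - 2t \geq e$, (B1) gives $f_2 \in V_{d-2t}^2$ such that $f_2 \wedge \phi = \pi_0(D^2E - H)/\pi^2$. Then $f_1 + \pi^2 f_2 \in \Sigma$.
\end{proof}

\section{Rational maps with marked points} \label{sect_proof}

\subsection{Bounds for the discrepancy}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We start with the lower bound, for which we may assume $n \geq 3$. Fix $(K,S)$. By Lemma \ref{lem_finite}, every good model is conjugate to one whose injection $\iota$ belongs to a fixed finite set. For each $\iota$, the arrows impose $n$ linear conditions on $f \in V_d^2$. They are independent, since they involve values at distinct points and $d \geq n-1$. So $\SD^1_d[\mc P] \leq 2d+1-n$, which is the lower bound.

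For the upper bound, choose an approximate model $(\phi, \iota)$ of cost $c = c(\mc P)$ and degree $e$. After conjugating, we may assume that $\infty \notin \iota(\mc X)$. Let $K$ be a number field with a complex place over which $\phi$ and all the marked points are defined. Write the arrows as $p_i \to q_i$, where $p_i, q_i \in K$ and $1 \leq i \leq n$.

Let $\pi_1$ be the product of the forms $x - p_iy$ over the missed arrows, and let $\pi_0$ be the product over the other arrows. Choose $g \in K[x]$ with $g(p_i) = q_i$ for all $i$, and let $u$ be a homogenization of $(g,1)$. This is an interpolation datum with $t = n$, and its number $c$ is the cost. We have $c \leq \max\{0,n-2\}$ and $e \leq (c+1)/2$, so \eqref{eq_degree} follows from $d \geq \max\{2,6n\}$.

Take $S$ so large that Proposition \ref{prop_dense} applies and $\iota(\mc X)$ has good reduction outside $S$. Every good pair in $\Sigma$ then gives a good model of $\mc P$. Let $\mc F$ be the closure, in the space of degree $d$ rational maps, of the maps defined by the pairs in $\Sigma$ with nonzero resultant. It is irreducible of dimension $2d+1-n-c$, and good models are dense in it. It remains to bound the fibers of $\mc F \to \mc M^1_d$.

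Let $f \in \mc F$. The fiber through $f$ lies in the image, under the \'etale orbit map, of
\[
\{ \gamma \in \PGL_2 : f(\gamma(p_i)) = \gamma(q_i) \text{ for all } i \}.
\]
Identify the Lie algebra of $\PGL_2$ with the vector fields $\xi(x)\partial_x$, where $\deg \xi \leq 2$. The tangent space of the displayed set at the identity is contained in the kernel of
\begin{equation} \label{eq_tangent}
\xi \mapsto \bigl( f'(p_i)\xi(p_i) - \xi(q_i) \bigr)_{1 \leq i \leq n}.
\end{equation}
Put $r = \min\{n,3\}$. Take the $r \times r$ minor of \eqref{eq_tangent} given by $i \leq r$ and $\xi = 1, \ldots, x^{r-1}$, and regard it as a polynomial in the numbers $f'(p_i)$. The coefficient of $f'(p_1) \cdots f'(p_r)$ is a nonzero Vandermonde determinant. So some choice of derivatives makes the minor nonzero.

By Hermite interpolation, there is a pair in $\Lambda$ that vanishes at no $p_i$ and has these derivatives. By Lemma \ref{lem_jets}, there is such a pair in $\Sigma$. Since $\Sigma$ is irreducible, \eqref{eq_tangent} has rank $r$ for a general $f \in \mc F$. At such an $f$, the fiber has dimension at most $3-r$. Therefore
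\[
\SD^1_d[\mc P] \geq (2d+1-n-c) - (3-r) = 2d - 2 - \max\{0,n-3\} - c. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weighted}]
Choose an injection $\iota \colon \mc X \to \Z$, and write the arrows as $p_i \to q_i$, with weights $\epsilon_i$. Put $g_i = q_i + (x-p_i)^{\epsilon_i}$, and choose $g \in \Q[x]$ congruent to $g_i$ modulo $(x-p_i)^{\epsilon_i+1}$ for all $i$. Let $u$ be a homogenization of $(g,1)$, and take
\[
\pi_0 = 1, \qquad \pi_1 = \prod_i (x - p_iy)^{\epsilon_i+1}, \qquad \phi = (1,0).
\]
This is an interpolation datum over $K = \Q(i)$ with $e = 0$ and $c = t-1$. Take $S$ so large that Proposition \ref{prop_dense} applies and $\iota(\mc X)$ has good reduction outside $S$.

Let $(F,G) \in \Sigma$ be good, and set $y=1$. The monic polynomial $(x-p_i)^{\epsilon_i+1}$ divides $F - g_iG$ in $R[x]$. In particular $F(p_i) = q_iG(p_i)$, so $G(p_i) \in R^*$. Thus $F/G$ agrees with $g_i$ modulo $(x-p_i)^{\epsilon_i + 1}$, both over $K$ and modulo every prime of $R$. Its ramification index at $p_i$ is therefore $\epsilon_i$ in each case.

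The maps so obtained are dense in a family of dimension $2d+1-t-c$. Conjugacy classes have dimension $3$, so the image of this family in $\mc M^1_d$ has dimension at least $2d-2-(2t-1)$.
\end{proof}

\subsection{Portraits with three arrows}

For $d \geq 1$, let $\Lambda_2^d$ be the space of pairs
\[
F = \sum_{j=1}^{d} a_j x^jy^{d-j}, \qquad G = \sum_{j=0}^{d-1} b_j x^jy^{d-j},
\]
and let $\Lambda_3^d \subset \Lambda_2^d$ be the hyperplane $F(1,1) = G(1,1)$. The pairs in $\Lambda_2^d$ with nonzero resultant define the maps that fix $0$ and $\infty$. Those in $\Lambda_3^d$ define the maps that also fix $1$.

\begin{lemma} \label{lem_lc_two}
The pair $(\Lambda_2^d, \dv \Res)$ is lc.
\end{lemma}

\begin{proof}
Set $y = 1$, and replace $a_j$ by $\tau^{j(j-1)}a_j$ and $b_j$ by $\tau^{j^2}b_j$. By the Newton polygon, the roots of $F$ are $\alpha_0 = 0$ and $\alpha_1, \ldots, \alpha_{d-1}$, where $\alpha_j$ has lowest-order term $-(a_j/a_{j+1})\tau^{-2j}$. For $j \geq 1$, the term of $G(\alpha_j)$ containing $b_i$ has order $i^2 - 2ij$ in $\tau$, which is smallest exactly when $i = j$. Also $G(\alpha_0) = b_0$. So, by the product formula for the resultant, the coefficient of the lowest power $\tau^\mu$ in $\Res(F,G)$ is
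\[
\pm\, a_d^d\, b_0 \prod_{j=1}^{d-1} b_j \left( \frac{a_j}{a_{j+1}} \right)^j = \pm\, a_1 \cdots a_d\, b_0 \cdots b_{d-1}.
\]
This monomial is squarefree, so its log canonical threshold is $1$. Applying (L1) to the family $\tau^{-\mu}\Res(F,G)$ shows that the pair is lc at the origin. Since $\Res$ is homogeneous, the pair is lc everywhere.
\end{proof}

\begin{lemma} \label{lem_lc_three}
The pair $(\Lambda_3^d \smallsetminus \{0\}, \dv \Res)$ is lc.
\end{lemma}

\begin{proof}
We use induction on $d$, and we remove the origin from all the vector spaces involved. The space $\Lambda_3^1$ is spanned by $(x,y)$, so for $d = 1$ the divisor is empty. Let $d \geq 2$, and let $\ell$ be the linear form $G(1,1)$ on $\Lambda_3^d$.

The map $(q,F,G) \mapsto (qF,G)$ is an isomorphism from $\Gm \times \{\ell \neq 0\}$ onto an open subset of $\Lambda_2^d$, and it multiplies $\Res$ by the unit $q^d$. By Lemma \ref{lem_lc_two}, the pair is lc where $\ell \neq 0$.

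On $\Lambda_3^d$, write $F - G = (x-y)M$. Then
\[
\Res(F,G) = \Res(F-G,G) = \pm\, \ell \cdot \Res(M,G).
\]
The hyperplane $\{\ell = 0\}$ consists of the pairs $(x-y)(F_1,G_1)$ with $(F_1,G_1) \in \Lambda_2^{d-1}$. There $M = F_1 - G_1$, and so
\[
\Res(M,G) = \pm\, \bigl(F_1(1,1) - G_1(1,1)\bigr) \Res(F_1,G_1).
\]
By (L2), it suffices to show that $(\Lambda_2^{d-1},\, \Lambda_3^{d-1} + \dv\Res)$ is lc. Away from $\Lambda_3^{d-1}$, this is Lemma \ref{lem_lc_two}. Near $\Lambda_3^{d-1}$, it follows from (L2) and the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}]
Changing coordinates separately on the source and the target identifies the variety in question with $\PP(\Lambda_3^d) \smallsetminus \mc D$, where $\mc D = \dv \Res$. Here $\PP(\Lambda_3^d) = \PP^{2d-2}$ and $\deg \mc D = 2d$. So the sum of the canonical class and $\mc D$ is the hyperplane class. By Lemma \ref{lem_lc_three}, the pair $(\PP^{2d-2}, \mc D)$ is lc. Take a log resolution that is an isomorphism away from $\mc D$. On it, the canonical class plus the reduced preimage of $\mc D$ is the pullback of the hyperplane class plus an effective divisor. This class is big, which proves the first assertion.

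Now let $\mc P$ have three arrows with distinct heads, and fix $(K,S)$. By Lemma \ref{lem_finite}, up to $\PGL_2(R)$ only finitely many injections $\iota$ occur in good models. Enlarge $K$ and $S$ so that, for each of them, the two changes of coordinates above lie in $\PGL_2(R)$. The original good models with a given $\iota$ then become $R$-points of $\PP(\Lambda_3^d) \smallsetminus \mc D$. Under the Lang--Vojta conjecture, their closure has dimension at most $2d-3$. So $\Delta_d(\mc P) \geq 1$. Theorem \ref{thm_main} gives the reverse inequality for $d \geq 18$.
\end{proof}

\section{Application: higher dimension} \label{sect_higher}

In this section, we prove Theorem \ref{thm_higher}. The role of the divisor with double roots is played by a fiber with one point of high multiplicity.

Fix an admissible $(K,S)$, and let $N, d \geq 2$. Let $W$ be the space of polynomials of degree at most $d$ in $x_1, \ldots, x_N$, identified with the forms of degree $d$ in $x_0, \ldots, x_N$. For $g \in W$, let $g^{\mathrm{top}}$ be its homogeneous part of degree $d$. Let $\mc G_d^N \subseteq W^{N+1}$ be the Zariski closure of the set of good tuples. Since $\GL_{N+1}(R)$ is dense in $\GL_{N+1}$, the set $\mc G_d^N$ is stable under independent linear changes of coordinates on the source and the target.

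\begin{lemma} \label{lem_lift}
Let $g = (g_1, \ldots, g_N) \in W^N$ be defined over $K$. Suppose that $(g_1^{\mathrm{top}}, \ldots, g_N^{\mathrm{top}})$ is good, and that the set $Z \subset \A^N(\Kb)$ of common zeros of $g$ imposes independent conditions on $W$. Then $W \times \{g\} \subseteq \mc G_d^N$.
\end{lemma}

\begin{proof}
First suppose that $g$ has coefficients in $R$. The top forms generate all monomials of large degree, so $R[x_1, \ldots, x_N]/(g)$ is finite over $R$. By Krull's theorem, its irreducible components have codimension at most $N$ in $\A^N_R$, so none of them is a closed point. Its reduced quotient $\mc B$ is therefore an order, and $\mc B \otimes \Kb$ is the ring of functions on $Z$.

The map $W(R) \to \mc B$ has $1$ in its image, and by hypothesis it is onto after tensoring with $K$. By Lemma \ref{lem_units}, a dense set of $g_0 \in W(R)$ maps to $\mc B^*$. For these $g_0$, the tuple $(g_0, g)$ has no common zero modulo any prime, either in $\A^N$ or at infinity. This proves the lemma when $g$ is integral.

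In general, put $g^\tau(x) = \tau^d g(x/\tau)$. This depends polynomially on $\tau$, has the same top forms as $g$, and satisfies the hypotheses for all $\tau \in K^*$. It has coefficients in $R$ for infinitely many $\tau$. Since $\mc G_d^N$ is closed, it contains $W \times \{g^\tau\}$ for all $\tau$, including $\tau = 1$.
\end{proof}

\begin{prop} \label{prop_higher}
Let $N = 2$ and $d \geq 2$, or let $(N,d) = (3,2)$. Let $\gamma$ be the genus of a smooth complete intersection of $N-1$ hypersurfaces of degree $d$ in $\PP^N$. Suppose that good tuples are dense among the $N$-tuples of degree $d$ forms in $N$ variables. Then $\mc G_d^N \cap \{\Res \neq 0\}$ has codimension at most $\max\{0, \gamma - N\}$ in $W^{N+1}$.
\end{prop}

\begin{proof}
Note that $\gamma = \binom{d-1}{2}$ if $N = 2$, and $\gamma = 1$ if $(N,d) = (3,2)$. Let $o = [1:0:\cdots:0]$ be the origin.

\par(1)\enspace We construct a family of tuples $g$. Let $\mc U$ be the set of tuples $(g_1, \ldots, g_{N-1})$ that vanish at $o$ and cut out a smooth complete intersection curve $C \subset \PP^N$ with $h^0(C, \gamma o) = 1$. A curve in characteristic $0$ has only finitely many Weierstrass points, so $\mc U$ is a nonempty open subset of a linear space of codimension $N-1$. By Riemann--Roch, $h^1(C, \gamma o) = 0$.

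Let $L$ be the hyperplane class of $C$. By adjunction, $(d-1)L - K_C \sim jL$, where $j = N - (N-2)d \in \{1,2\}$. We have
\[
h^0\bigl((\gamma+1)o\bigr) \leq 2 < h^0(jL),
\]
so $(\gamma+1)o - jL$ is not linearly equivalent to an effective divisor. By Serre duality, $h^1((d-1)L - (\gamma+1)o) = 0$. Since $C$ is projectively normal, it follows that
\begin{equation} \label{eq_lower_terms}
\text{polynomials of degree at most $d-1$ surject onto } \mc O_{C,o}/\mathfrak m_o^{\gamma+1}.
\end{equation}
Let $\mc V \subset W^N$ be the set of $g$ such that $(g_1, \ldots, g_{N-1}) \in \mc U$ and $g_N|_C$ vanishes to order at least $\gamma+1$ at $o$. By \eqref{eq_lower_terms}, it is an affine-space bundle over the set of all $(g_1, \ldots, g_{N-1}, g_N^{\mathrm{top}})$ with $(g_1, \ldots, g_{N-1}) \in \mc U$. So $\mc V$ is irreducible of codimension $N + \gamma$. By our hypothesis, the $K$-points of $\mc V$ with good top forms are dense in $\mc V$.

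\par(2)\enspace We show that $W \times \mc V \subseteq \mc G^N_d$. Let $g$ be one of the $K$-points just described. The divisor $\dv(g_N|_C) - \gamma o$ is effective, and its support is the whole zero set $Z$ of $g$. This divisor imposes independent conditions on $H^0(C, dL)$, because
\[
h^1\bigl(dL - \dv(g_N|_C) + \gamma o\bigr) = h^1(\gamma o) = 0.
\]
By projective normality, $Z$ imposes independent conditions on $W$. Now apply Lemma \ref{lem_lift}.

\par(3)\enspace We move the point $o$ and count dimensions. Consider the pairs $(f,o)$ with $f \in W \times \mc V$ and $\Res(f) \neq 0$, and all their translates under $\GL_{N+1} \times \GL_{N+1}$. Let $I$ be the closure of this set in $\{\Res \neq 0\} \times \PP^N$. It is irreducible, and by (2) its first projection lands in $\mc G_d^N$.

The map $I \to \PP^N \times \PP^N$ given by $(f,p) \mapsto (p,f(p))$ is equivariant for a transitive action. Its fiber over $(o,o)$ contains a dense open subset of $W \times \mc V$. Therefore
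\[
\dim I \geq \dim W^{N+1} - (N+\gamma) + 2N = \dim W^{N+1} + N - \gamma.
\]
The local degree of $f$ at $p$ is upper semicontinuous, so it is at least $\gamma+1$ for every $(f,p) \in I$.

If $\gamma = 0$, the fibers of $I \to W^{N+1}$ have dimension at most $N$. If $\gamma = 1$, they are contained in critical loci, so they have dimension at most $N-1$. In both cases the image of $I$ is dense.

Otherwise $N = 2$ and $\gamma \geq 3$. The set $\mc V$ is stable under $g \mapsto g^\tau$. Letting $\tau \to 0$, we find that $(f,o) \in I$ for
\[
f = \bigl(x_0^d,\, g_1^{\mathrm{top}},\, g_2^{\mathrm{top}}\bigr),
\]
where the two top forms are general. At a point $p \neq o$ of $\A^2$, the local degree of $f$ is the ramification index of $[g_1^{\mathrm{top}} : g_2^{\mathrm{top}}]$ at $[p] \in \PP^1$, which is at most $2$. So $(f,o)$ is isolated in its fiber. Hence $I \to W^{3}$ is generically finite onto its image, and the image has codimension at most $\gamma - 2$.
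\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_higher}]
For $N = 2$, the hypothesis of Proposition \ref{prop_higher} is Corollary \ref{cor_binary}. The proposition then shows that good triples of ternary quadrics are dense, which is its hypothesis for $(N,d) = (3,2)$. So its conclusion holds in all the cases listed. The fibers of $\{\Res \neq 0\} \to \mc M^N_d$ all have the same dimension, so passing to the moduli space does not increase codimension.
\end{proof}

\begin{thebibliography}{JKLM21}

\bibitem[B+19]{Trends}
R.~Benedetto et al., \emph{Current trends and open problems in arithmetic dynamics}, Bull. Amer. Math. Soc. \textbf{56} (2019), 611--685. arXiv:1806.04980.

\bibitem[DS20]{DS}
J.~R. Doyle and J.~H. Silverman, \emph{Moduli spaces for dynamical systems with portraits}, Illinois J. Math. \textbf{64} (2020), 375--465.

\bibitem[EG93]{EG}
J.-H. Evertse and K.~Gy\H{o}ry, \emph{Lower bounds for resultants, I}, Compositio Math. \textbf{88} (1993), 1--23.

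\bibitem[HT01]{HT}
B.~Hassett and Y.~Tschinkel, \emph{Density of integral points on algebraic varieties}, in Rational Points on Algebraic Varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 169--197.

\bibitem[JKLM21]{JKLM}
J.~Juul, H.~Krieger, N.~Looper, and N.~M. Mavraki, \emph{A dynamical Shafarevich theorem for endomorphisms of $\PP^N$}, arXiv:2110.13890.

\bibitem[Kaw07]{Kaw}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[Lev11]{Levy}
A.~Levy, \emph{The space of morphisms on projective space}, Acta Arith. \textbf{146} (2011), 13--31.

\bibitem[PS15]{PS}
C.~Petsche and B.~Stout, \emph{On quadratic rational maps with prescribed good reduction}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1145--1158.

\bibitem[PST09]{PST}
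C.~Petsche, L.~Szpiro, and M.~Tepper, \emph{Isotriviality is equivalent to potential good reduction for endomorphisms of $\PP^N$ over function fields}, J. Algebra \textbf{322} (2009), 3345--3365.

\bibitem[Sil98]{Sil98}
J.~H. Silverman, \emph{The space of rational maps on $\PP^1$}, Duke Math. J. \textbf{94} (1998), 41--77.

\bibitem[Sil18]{Sil18}
J.~H. Silverman, \emph{Good reduction and Shafarevich-type theorems for dynamical systems with portrait level structures}, Pacific J. Math. \textbf{295} (2018), 145--190. arXiv:1703.00823.

\bibitem[ST08]{ST}
L.~Szpiro and T.~J. Tucker, \emph{A Shafarevich--Faltings theorem for rational functions}, Pure Appl. Math. Q. \textbf{4} (2008), 715--728.

\bibitem[SW17]{SW}
L.~Szpiro and L.~West, \emph{A dynamical Shafarevich theorem for rational maps over number fields and function fields}, arXiv:1705.05489.

\bibitem[Voj87]{Voj}
P.~Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. \textbf{1239}, Springer, 1987.

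\end{thebibliography}
\end{document}
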